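\documentclass[11pt]{article}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{enumerate}
\usepackage[a4paper]{geometry}
\usepackage[colorlinks,urlcolor=blue,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}

\newcommand\E{\mathbb{E}}

\title{The regularity threshold for a supercritical hyperdissipative dyadic equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Barbato, Morandin and Romito proved that the dyadic model with wave numbers
  $k_n=2^{\beta n}$, bounded coefficients $\phi_n$ and dissipation $k_n/g_n$ is
  globally regular when $\sum 1/g_n=\infty$. For $\beta\geq1$ and coefficients
  bounded away from zero, we show that the necessary and sufficient condition is
  $\sum k_n^{1/3}/g_n=\infty$. For every $\beta>0$ and all bounded coefficients,
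  regularity persists when $g_n$ is a small power of $k_n$. The sharp criterion
  does not extend to all $\beta$: when $\beta$ is small we construct coefficients
  for which blow--up occurs with $g_n=k_n^\gamma$ and $\gamma<1/3$.
\end{abstract}

\section{Introduction}

The energy controls the three dimensional Navier--Stokes equations once the
Laplacian is replaced by $(-\Delta)^{5/4}$. Tao~\cite{Tao09} observed that a
logarithmic part of this dissipation can be given up, and conjectured how large
that part may be. Barbato, Morandin and Romito proved the conjecture, first for
a dyadic model with arbitrary bounded coefficients~\cite{BMR14} and then for the
equations themselves~\cite{BMR14b}.

This paper asks how much dissipation the model of~\cite{BMR14} really needs. We
find that it always needs less than the critical amount by a power of the wave
number, and we determine the exact amount when the ratio between consecutive
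wave numbers is at least $2$.

\subsection{The model}

Let $\beta>0$ and $k_n=2^{\beta n}$. Let $\phi=(\phi_n)_{n\geq1}$ be a bounded
real sequence and $g=(g_n)_{n\geq1}$ a positive one. With the convention
$X_0\equiv0$, the system is
\begin{equation}\label{e:main}
  \begin{cases}
    X_n'=\phi_{n-1}k_{n-1}X_{n-1}^2-\phi_nk_nX_nX_{n+1}-\frac{k_n}{g_n}X_n,\\
    X_n(0)=x_n,
  \end{cases}
  \qquad t>0,\ n\geq1.
\end{equation}
Throughout the paper we keep the monotonicity assumptions of~\cite{BMR14}:
\begin{equation}\label{e:G}
  g_n\text{ is non--decreasing},\qquad k_n/g_n\text{ is eventually non--decreasing}.
\end{equation}
The main theorem of~\cite{BMR14} says that smooth data have global smooth
solutions if $\sum_n1/g_n=\infty$.

More is known for the Katz--Pavlovi\'c model~\cite{KP05}, where $\phi\equiv1$ and
$g_n$ is a multiple of $k_n^\gamma$, provided the data are non--negative.
Cheskidov~\cite{Che08} proved blow--up for $\gamma>1/3$. Regularity for
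$2<\beta\leq5/2$ and $\gamma=1-2/\beta$ was obtained in~\cite{BMR11}. The strongest
result we know of is due to Zhang~\cite{Zha26}, who proved regularity for
\begin{equation}\label{e:zhang}
  \gamma\leq\frac13\qquad\text{and}\qquad 1-2\gamma>\frac1{2\beta}.
\end{equation}
This reaches the exponent $1/3$ if $\beta>3/2$. It requires $\gamma<1/4$ in the
standard case $k_n=2^n$, and contains no positive $\gamma$ if $\beta\leq1/2$. The
range relevant to three dimensional fluids is $1\leq\beta\leq5/2$, see~\cite{CDF23}.

We prove three results. The regularity statements allow data of any sign.
\begin{itemize}
\item For $\beta\geq1$ and $\inf_n|\phi_n|>0$, global regularity holds \emph{if and
only if} $\sum_nk_n^{1/3}/g_n=\infty$ (Theorem~\ref{t:sharp}). For instance
$g_n=nk_n^{1/3}$ gives regularity and $g_n=n^{1+\varepsilon}k_n^{1/3}$ gives blow--up.
\item For every $\beta>0$ and every bounded $\phi$, it is enough that
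$g_n\leq k_n^{\gamma(\beta)}$ for infinitely many $n$, where $\gamma(\beta)>0$
(Theorem~\ref{t:power}). This contains the main theorem of~\cite{BMR14}.
\item The first statement is false for all sufficiently small $\beta$, and even
the exponent $1/3$ is wrong there (Theorem~\ref{t:blow}).
\end{itemize}

\subsection{The estimate of~\texorpdfstring{\cite{Zha26}}{Zhang}}

Our starting point is the observation of Zhang that
\[
  \frac d{dt}\sum_n2^{-n}(X_n')^2
  =-2\sum_n2^{-n}\Bigl(\phi_nk_nX_{n+1}+\frac{k_n}{g_n}\Bigr)(X_n')^2 .
\]
The cancellation produced by the weights $2^{-n}$ had been used earlier to prove
uniqueness~\cite{BFM10,BMR11}. For non--negative coefficients and data it gives
$|X_n'|\leq C2^{n/2}$. When $X_n\approx k_n^{-1/3}$ the non--linear terms
of~\eqref{e:main} have size $k_n^{1/3}$, so the time derivative is negligible if
$\beta>3/2$. We replace this quadratic functional by a regularized version of
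\[
  \sum_n\Bigl(\frac25\Bigr)^n\frac{|X_n'|^3}{X_n}.
\]
The time derivative is then negligible if $(5/2)^3<2^{4\beta}$, which includes
$\beta=1$.

\subsection{The origin of the threshold}

The following is only meant as motivation. If time derivatives are negligible,
the flux of energy $\Pi_n\approx k_nX_n^3$ decreases across shell $n$ by the
dissipation rate $k_nX_n^2/g_n\approx(k_n^{1/3}/g_n)\Pi_n^{2/3}$. Thus $\Pi_n^{1/3}$
drops by a multiple of $k_n^{1/3}/g_n$, and every flux is exhausted exactly when
these numbers have infinite sum.

For small $\beta$ there are many shells at each scale. A long stretch of shells
can then behave like a scalar conservation law, and turn a brief overshoot of the
flux into a sharp front which is stronger than the incoming one. Repeating this at
smaller and smaller scales makes the flux grow exponentially. The mechanism
recalls Zababakhin's amplification of shocks in layered media~\cite{Zab66}.

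\section{Preliminaries}

\subsection{Basic definitions}

Let $H^s$ be the space of sequences with $\|x\|_{H^s}^2=\sum_n2^{2sn}x_n^2<\infty$,
and let $H=H^0$, $H^\infty=\bigcap_sH^s$. Changing the sign of $X_{n+1}$ changes
the sign of $\phi_n$ and of no other coefficient, so \emph{in all proofs we assume
$\phi_n\geq0$}. We write
\[
  \lambda=2^\beta,\qquad a_n=\phi_nk_n,\qquad \nu_n=\frac{k_n}{g_n},\qquad
  \epsilon_n=\frac{k_n^{1/3}}{g_n},
\]
\[
  b_n=a_nX_{n+1}+\nu_n,\qquad \Pi_n=a_nX_n^2X_{n+1},\qquad F_n=\sum_{j\geq n}X_j^2 .
\]
In this notation
\begin{equation}\label{e:balance}
  X_n'=a_{n-1}X_{n-1}^2-b_nX_n,\qquad \Pi_{n-1}-\Pi_n=\nu_nX_n^2+X_nX_n',\qquad \Pi_0=0 .
\end{equation}
By~\eqref{e:G} we have $\nu_*:=\inf_n\nu_n>0$ and $\nu_{n+1}\leq\lambda\nu_n$, and
also $g_{n+1}\leq\lambda g_n$ for large $n$. The letters $c,C$ denote positive
constants which may change from line to line.

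\begin{defn}
An energy solution is a sequence of differentiable functions which
solves~\eqref{e:main} and satisfies
$\|X(t)\|_H^2+2\int_0^t\sum_n\nu_nX_n^2\leq\|x\|_H^2$ for all $t$.
\end{defn}

By~\cite[Proposition 3]{BMR14}, solutions with $x\in H$ that belong to
$L^3_{\textup{loc}}([0,\infty);W^{\beta/3,3})$, the uniqueness class of that paper,
satisfy the energy equality. So they are energy solutions.

\subsection{Local existence and uniqueness}

The material of this subsection is standard; compare \cite{Fil15,Zha26} for
uniqueness, \cite{Rom11} for negative components, and
\cite[Proposition 3.3]{BMR11} for the regularity criterion.

\begin{prp}\label{p:local}
For $x\in H^\infty$ there are $T^*\in(0,\infty]$ and a solution $X$ which belongs to
$C^\infty([0,T^*);H^s)$ for every $s$ and satisfies the energy equality. If
$T^*<\infty$, then $\|X\|_{H^\beta}$ is unbounded on $[0,T^*)$. Every energy
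solution with datum $x$ coincides with $X$ on $[0,T^*)$.
\end{prp}
\begin{proof}
For $s\geq\beta$ the non--linearity is locally Lipschitz on $H^s$, and its norm is
at most $C_s\|X\|_{H^\beta}\|X\|_{H^s}$. The linear part generates a contraction
semigroup. Picard iteration and Gronwall's lemma give a maximal solution,
continuous in every $H^s$, and the continuation criterion. Smoothness in time
follows from the equation, and the energy equality from~\eqref{e:balance}.

Let $\tilde X$ be an energy solution and $D=\tilde X-X$. The series
$\sum_nX_n\tilde X_n$ can be differentiated term by term. Combining the result
with the two energy relations,
\[
  \|D(t)\|_H^2\leq2\int_0^t\sum_na_nD_n(X_nD_{n+1}-X_{n+1}D_n)
  \leq C\int_0^t\|X\|_{H^\beta}\|D\|_H^2 ,
\]
hence $D=0$.
\end{proof}

From now on $x\in H^\infty$, $X$ is this solution, and
$S_n=\sup_{t<T^*}|X_n(t)|\leq\|x\|_H$.

\begin{defn}
The datum $x$ is regular if $T^*=\infty$ and $X\in L^\infty([0,\infty);H^s)$ for
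all $s>0$.
\end{defn}

A regular datum has exactly one energy solution. By Proposition~\ref{p:local},
$x$ is regular as soon as $S_n=O(q^n)$ for every $q>0$.

\begin{lem}\label{l:neg}
There is $n_0$ such that $X_n\geq-|x_n|$ and $b_n\geq\nu_n/2$ on $[0,T^*)$ for all
$n\geq n_0$.
\end{lem}
\begin{proof}
Choose $n_0$ with $a_n|x_{n+1}|\leq\nu_n/2$ for $n\geq n_0$, and fix $T<T^*$. By
smoothness $b_n\geq\nu_n/2$ on $[0,T]$ for all sufficiently large $n$. Whenever
this holds for an index $n$, the inequality $X_n'\geq-b_nX_n$ gives
$X_n\geq-|x_n|$, and so $b_{n-1}\geq\nu_{n-1}/2$ if $n>n_0$. We conclude by
downward induction.
\end{proof}

\begin{lem}\label{l:crit}
If $x$ is not regular, there is $c>0$ such that $g_nS_n\geq c$ and
$\phi_n\geq cg_n^{-2}$ for all large $n$.
\end{lem}
\begin{proof}
For large $n$ we have $b_{n+1}\geq\nu_n/2$, so~\eqref{e:balance} and
Lemma~\ref{l:neg} give
\begin{equation}\label{e:S}
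  S_{n+1}\leq\max\{|x_{n+1}|,\,2\phi_ng_nS_n^2\}.
\end{equation}
Thus $u_n=2\lambda(1+\|\phi\|_{\ell^\infty})g_nS_n$ eventually satisfies
$u_{n+1}\leq\max\{z_{n+1},u_n^2\}$, where $z_n=Cg_n|x_n|$ decays faster than any
exponential. If $\liminf u_n=0$, then eventually $u_n\leq1/2$, and therefore
$u_n\to0$. For each $q>0$ we then have $u_{n+1}\leq\max\{q^{n+1},qu_n\}$ for
large $n$. So $u_n=O(q^n)$ and $x$ is regular. This proves the first claim.
It implies $S_{n+1}>|x_{n+1}|$ for large $n$, and then~\eqref{e:S} gives
$c/g_{n+1}\leq2\phi_ng_n\|x\|_H^2$, which is the second claim.
\end{proof}

\subsection{Masses}

It is useful to divide $X$ by a profile of constant flux, as is done
in~\cite{CFP10} for $\phi\equiv1$. Suppose that positive numbers $m_n$, which we
call \emph{masses}, satisfy $a_nm_n\sqrt{m_{n+1}}=1$, and set $Y_n=X_n/\sqrt{m_n}$.
Then
\begin{equation}\label{e:Y}
  m_nY_n'=Y_{n-1}^2-Y_nY_{n+1}-\nu_nm_nY_n,\qquad \Pi_n=Y_n^2Y_{n+1}.
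\end{equation}
If $|\log a_n|=O(n)$ from some index on, then from that index on we can take
\begin{equation}\label{e:mass}
  m_n=\prod_{j\geq0}a_{n+j}^{-(-1/2)^j}
     =C_\beta\,k_n^{-2/3}\prod_{j\geq0}\phi_{n+j}^{-(-1/2)^j}.
\end{equation}
Integrate the equation of $Y_{n+1}$ over an interval $I$, and write
$|Y_{n+1}Y_{n+2}|=|\Pi_{n+1}|^{1/2}|Y_{n+2}|^{1/2}$. H\"older's inequality gives
\begin{equation}\label{e:Q}
  \int_IY_n^2\leq(2+\nu_{n+1}|I|)\sup_Im_{n+1}|Y_{n+1}|
  +\Bigl(\int_I|\Pi_{n+1}|\Bigr)^{1/2}\Bigl(|I|\int_IY_{n+2}^2\Bigr)^{1/4}.
\end{equation}

\section{The main result}

Recall that $\phi$ is bounded and that $g$ satisfies~\eqref{e:G}.

\begin{thm}\label{t:sharp}
Let $\beta\geq1$ and $\inf_n|\phi_n|>0$. Every $x\in H^\infty$ is regular if and
only if
\begin{equation}\label{e:series}
  \sum_{n\geq1}\frac{k_n^{1/3}}{g_n}=\infty .
\end{equation}
If the series converges, then $T^*<\infty$ for $x=(A,0,0,\dots)$ with $A$ large.
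For the sufficiency of~\eqref{e:series}, the assumption $\inf_n|\phi_n|>0$ can be
dropped if $\limsup_ng_n^{1/n}\leq2^{\beta/3}$.
\end{thm}

The next two theorems describe what survives, and what fails, for smaller $\beta$.

\begin{thm}\label{t:power}
For every $\beta>0$ there is $\gamma(\beta)>0$ with the following property. If
$g_n\leq k_n^{\gamma(\beta)}$ for infinitely many $n$, then every $x\in H^\infty$ is
regular, for every bounded $\phi$.
\end{thm}

If $\sum_n1/g_n=\infty$ then $g_n\leq n^2$ infinitely often, so
Theorem~\ref{t:power} contains \cite[Theorem 5]{BMR14}.

\begin{thm}\label{t:blow}
There are $\beta_0>0$ and $\gamma_0\in(0,1/3)$ such that for every
$\beta\in(0,\beta_0)$ there is a positive, eventually periodic sequence $\phi$ with
the following property. If $g_n\geq k_n^{\gamma_0}$ for all $n$, then $T^*<\infty$
for $x=(A,0,0,\dots)$ with $A$ large.
\end{thm}

Theorem~\ref{t:sharp} is proved in Sections~\ref{s:cubic} and~\ref{s:sharp},
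Theorem~\ref{t:power} in Section~\ref{s:power}, and Theorem~\ref{t:blow} in
Section~\ref{s:blow}. The three proofs are independent of one another.

\subsection{The cubic functional}\label{s:cubic}

Let $w=2/5$. For $\theta\in[-1,1]$ and real $u,v$ set
\[
  \Psi_\theta(u,v)=2|u|^3+3\theta|u|uv-6w\theta u|v|v+w\theta^2|v|^3 .
\]

\begin{lem}\label{l:psi}
There is $\theta_*<1$ such that $\Psi_\theta\geq0$ for $\theta\in[\theta_*,1]$.
Moreover $\Psi_\theta(u,v)\geq-C|v|^3$ for all $\theta\in[-1,1]$.
\end{lem}
\begin{proof}
The second claim follows from Young's inequality. For the first, by homogeneity
and continuity it suffices to show that $\Psi_1>0$ away from the origin. This is
clear if $v=0$. Since $\Psi_1(-u,-v)=\Psi_1(u,v)$, we may otherwise take $v=1$.
For $u\geq0$ the tangent line at $u=0.3$ gives $2u^3\geq0.54u-0.108$, so
\[
  \Psi_1(u,1)=2u^3+3u^2-2.4u+0.4\geq3(u-0.31)^2+0.0037>0 .
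\]
Also $\Psi_1(-u,1)=u(2u^2-3u+2.4)+0.4>0$, since the quadratic has no real roots.
\end{proof}

\begin{prp}\label{p:cubic}
For every $\beta>0$ and $x\in H^\infty$ there is $C$ such that
\[
  |X_n'(t)|^3\leq C(5/2)^n\bigl(|X_n(t)|+k_n^{-2}\bigr),\qquad n\geq1,\quad t<T^* .
\]
\end{prp}
\begin{proof}
Let $Z_n=X_n+2k_n^{-2}$. By Lemma~\ref{l:neg}, if $n_1$ is large enough then
\[
  Z_n\geq k_n^{-2},\qquad \theta_n:=X_n/Z_n\in[-1,1],\qquad
  b_n\geq a_nZ_{n+1}+\nu_*/2
\]
for all $n\geq n_1$ and $t<T^*$. For these $n$ set
\[
  r_n=\frac{X_n'}{Z_n},\qquad h_n=\frac{|X_n'|^3}{Z_n}=Z_n^2|r_n|^3,\qquad
  \pi_n=a_nZ_n^2Z_{n+1}.
\]
We have $h_n'=3Z_n|r_n|r_nX_n''-Z_n|r_n|^3X_n'$. Substitute~\eqref{e:balance} for
the last factor $X_n'$, and use
\[
  X_n''=2a_{n-1}X_{n-1}X_{n-1}'-b_nX_n'-a_nX_nX_{n+1}' .
\]
For $n>n_1$ the result is
\[
  h_n'=\pi_{n-1}\bigl(6\theta_{n-1}r_{n-1}|r_n|r_n-\theta_{n-1}^2|r_n|^3\bigr)
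       -3\pi_n\theta_n|r_n|r_nr_{n+1}-(3-\theta_n)b_nh_n ,
\]
and here $(3-\theta_n)b_nh_n\geq2\pi_n|r_n|^3+\nu_*h_n$.

Let $\mathcal H=\sum_{n>n_1}w^nh_n$. Since $X$ is smooth and $Z_n\geq k_n^{-2}$, all
the series involved converge uniformly on compact subsets of $[0,T^*)$.
Collecting the terms that contain the same $\pi_n$,
\[
  \mathcal H'\leq C-\nu_*\mathcal H-\sum_{n>n_1}w^n\pi_n\Psi_{\theta_n}(r_n,r_{n+1}).
\]
The constant accounts for the term with $\pi_{n_1}$. That term involves finitely
many components, so the energy bounds it uniformly in time.

By Lemma~\ref{l:psi} we may discard the indices with $\theta_n\geq\theta_*$. For
the others $Z_n=2k_n^{-2}/(1-\theta_n)\leq Ck_n^{-2}$, hence
\[
  -\pi_n\Psi_{\theta_n}(r_n,r_{n+1})\leq C\pi_n|r_{n+1}|^3
  =C\frac{a_nZ_n^2}{Z_{n+1}}h_{n+1}\leq\frac{C'}{k_n}h_{n+1},
\]
where $C'$ depends only on $\beta$ and $\|\phi\|_{\ell^\infty}$. If $n_1$ was chosen
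with $C'/k_{n_1}\leq w\nu_*/2$, we get $\mathcal H'\leq C-\nu_*\mathcal H/2$. So
$\mathcal H$ is bounded, which proves the claim for $n>n_1$. The remaining $X_n'$
are bounded by the energy.
\end{proof}

\subsection{Global regularity and the sharp threshold}\label{s:sharp}

In this subsection $\beta\geq1$ and $R_n=k_n^{1/3}|X_n|$, so that
$\nu_nX_n^2=\epsilon_nR_n^2$. The number $\vartheta=(5/2)^{1/3}\lambda^{-4/9}$ is
less than $1$, because $(5/2)^3<16\leq\lambda^4$. Proposition~\ref{p:cubic} gives
\begin{equation}\label{e:static}
  k_n^{-1/3}|X_n'|\leq C\vartheta^n(1+R_n)^{1/3},\qquad
  |X_nX_n'|\leq C\vartheta^n(1+R_n)^{4/3}.
\end{equation}
We first deduce that solutions obey Kolmogorov's scaling as an upper bound.

\begin{lem}\label{l:K41}
If $\inf_n\phi_n>0$, then $\sup_{n\geq1}\sup_{t<T^*}R_n(t)<\infty$.
\end{lem}
\begin{proof}
Fix $t$ and suppose that $R=\max_nR_n(t)\geq1$. Summing~\eqref{e:balance} and
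using~\eqref{e:static},
\[
  \Bigl|\Pi_n+\sum_{j\leq n}\epsilon_jR_j^2\Bigr|\leq CR^{4/3},\qquad n\geq1 .
\]
Since $\Pi_n\to0$, it follows that $\sum_j\epsilon_jR_j^2\leq CR^{4/3}$, and then
that $|\Pi_n|\leq CR^{4/3}$ for all $n$. Choose $n$ with $R_n=R$. As
$|\Pi_n|\geq cR^2R_{n+1}$ and $\epsilon_{n+1}\leq\lambda^{1/3}\epsilon_n$, both
$R_{n+1}$ and $\epsilon_{n+1}$ are at most $CR^{-2/3}$. The equation of $X_{n+1}$,
multiplied by $k_{n+1}^{-1/3}$, now gives
\[
  cR^2\leq k_{n+1}^{-1/3}|X_{n+1}'|+CR_{n+1}R_{n+2}+\epsilon_{n+1}R_{n+1}
  \leq CR^{1/3}.
\]
The constants do not depend on $t$, so $R$ is bounded.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:sharp}]
\emph{Sufficiency.} There are $q<1$ and $C_0$ such that
\begin{equation}\label{e:err}
  |X_nX_n'|\leq\tfrac12\epsilon_nR_n^2+C_0q^n,\qquad n\geq1,\quad t<T^* .
\end{equation}
If $\inf_n\phi_n>0$, this follows from~\eqref{e:static} and Lemma~\ref{l:K41}. If
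instead $\limsup g_n^{1/n}\leq2^{\beta/3}$, that is $\liminf\epsilon_n^{1/n}\geq1$,
it follows from~\eqref{e:static} and Young's inequality in the form
$C\vartheta^nR_n^{4/3}\leq\frac12\epsilon_nR_n^2+C'\vartheta^{3n}\epsilon_n^{-2}$.

Set $e_n=C_0\sum_{j>n}q^j$ and $P_n=\Pi_n+e_n$. By~\eqref{e:balance}
and~\eqref{e:err},
\begin{equation}\label{e:P}
  P_{n-1}-P_n\geq\tfrac12\epsilon_nR_n^2 .
\end{equation}
At each time $P_0=e_0$ and $P_n\to0$. Hence $P_n\geq0$, and $p_n=\sup_{t<T^*}P_n(t)$
is a finite non--increasing sequence. For large $n$ the ratio
$\epsilon_{n+1}/\epsilon_n$ lies between two positive constants. Since
$P_{n+1}-e_n\leq\Pi_n\leq C\max\{R_n,R_{n+1}\}^3$, two consecutive instances
of~\eqref{e:P} give $P_{n-1}\geq P_{n+1}+c\epsilon_n(P_{n+1}-e_n)_+^{2/3}$. Taking
suprema,
\begin{equation}\label{e:rec}
  p_{n-1}\geq p_{n+1}+c\epsilon_n(p_{n+1}-e_n)_+^{2/3}.
\end{equation}

Suppose that $x$ is not regular. Lemma~\ref{l:crit} says that
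$\sup_tR_n\geq c\epsilon_n$ for large $n$. So~\eqref{e:P} with index $n+2$ gives
$p_{n+1}\geq c\epsilon_n^3$. If $n$ is large and $\epsilon_n\geq n^{-2}$, we have
therefore $e_n\leq p_{n+1}/2$ and $\epsilon_np_{n+1}^{-1/3}\leq C$,
and~\eqref{e:rec} yields
\[
  p_{n-1}^{1/3}\geq p_{n+1}^{1/3}\bigl(1+c\epsilon_np_{n+1}^{-1/3}\bigr)^{1/3}
  \geq p_{n+1}^{1/3}+c'\epsilon_n .
\]
The sum of $\epsilon_n$ over these $n$ is thus finite. So is the sum over the
indices with $\epsilon_n<n^{-2}$. This contradicts~\eqref{e:series}.

\emph{Necessity.} This part holds for every $\beta>0$. It uses a linear functional,
as in~\cite{JL14,Zha26}. Assume $\inf_n\phi_n>0$ and $\sum_n\epsilon_n<\infty$. The
masses~\eqref{e:mass} are comparable to $k_n^{-2/3}$, so the increasing sequence
defined by $\sigma_1=1$ and $\sigma_{n+1}=\sigma_n+(1+\nu_n)m_n$ is bounded. Let
$\mathcal L=\sum_n\sigma_nm_nY_n$, so that $|\mathcal L|\leq C\|X\|_H$. We
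use~\eqref{e:Y} with
$2\sigma_nY_nY_{n+1}\leq\sigma_nY_n^2+\sigma_{n+1}Y_{n+1}^2$ and
$\sigma_nY_n\leq Y_n^2+C$, and obtain
\[
  \mathcal L'\geq\sum_n(\sigma_{n+1}-\sigma_n)Y_n^2-\sum_n\nu_nm_n(Y_n^2+C)
  \geq\|X\|_H^2-C\geq c\mathcal L^2-C .
\]
The constants do not depend on $x$. Hence $T^*<\infty$ if $\mathcal L(0)$ is large.
\end{proof}

\subsection{A power gain for every shell ratio}\label{s:power}

As in~\cite{BMR14} we follow the energy of the tails together with their
dissipation. The new point is to count the dissipation only in a short window of
time, which shrinks with the scale. A hole--filling argument then shows that a
fixed fraction of this quantity is lost at a positive proportion of the scales.

Suppose that $x$ is not regular and that $g_N\leq k_N^{1/50}$ for infinitely many
$N$. By Lemma~\ref{l:crit} the masses~\eqref{e:mass} are defined for large $n$, and
since $g_{n+j}\leq\lambda^jg_n$ they satisfy $cg_n^{-3}\leq m_nk_n^{2/3}\leq Cg_n^3$.
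Let $N$ be one of the indices above, and let $N'=\lceil N/2\rceil$. We take $N$
large, depending on $x,\phi,g,\beta$. Then
\begin{equation}\label{e:mN}
  m_{N'}\geq k_N^{-2/5},\qquad m_{N+i}\leq\lambda^{3i}k_N^{-1/2}\quad(i\geq0).
\end{equation}
For $N'\leq n\leq N$ let $M_n=\sum_{n\leq j<N}m_j$. The intervals
$\Delta_n=[M_{n+1},M_n]$, $N'\leq n<N$, have lengths $m_n$ and cover $[0,k_N^{-2/5}]$.
Let
\[
  \omega=F_{N'}(0)+2\|x\|_H^2\sup_{j\geq N'-1}a_j|x_{j+1}| .
\]
As $N\to\infty$, $\omega$ decays faster than any power of $k_N$. By
Lemma~\ref{l:neg}, $2\Pi_j\geq-\omega$ for $j\geq N'-1$.

Fix $T<T^*$. For $\tau\geq0$ let $I_\tau=[(T-\tau)_+,T]$ and
\[
  \mu_n(\tau)=X_n(T)^2+2\nu_n\int_{I_\tau}X_n^2,\qquad
  G_n(\tau)=\sum_{j\geq n}\mu_j(\tau)\leq\|x\|_H^2 .
\]
By~\eqref{e:balance},
\begin{equation}\label{e:Gn}
  G_n(\tau)=F_n((T-\tau)_+)+2\int_{I_\tau}\Pi_{n-1}.
\end{equation}
We interpolate between the $G_n$ by spreading $\mu_n$ uniformly on $\Delta_n$:
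\[
  \Gamma(\xi,\tau)=G_N(\tau)+\sum_{N'\leq n<N}
  \frac{|\Delta_n\cap[0,\xi]|}{m_n}\,\mu_n(\tau).
\]
This function is non--decreasing in both variables.

\begin{lem}\label{l:window}
Let $N'\leq n<N$, $0<\tau\leq1$, $G\geq\max\{\omega,G_{n+1}(\tau)\}$, and suppose that
$\ell:=(\tau^2G)^{1/3}\geq\max\{M_{n+1},k_N^{-1/2}\}$. If $n<j\leq N$ and
$I\subset I_\tau$ is an interval with $\nu_j|I|\leq8$, then
\[
  \int_IY_j^2\leq C\ell^2/\tau ,
\]
where $C$ depends only on $\beta$.
\end{lem}
\begin{proof}
For $l>n$, formula~\eqref{e:Gn} and $2\Pi_{l-1}\geq-\omega$ give $F_l\leq2G$ on
$I_\tau$ and $2\int_{I_\tau}|\Pi_{l-1}|\leq3G$. Moreover $m_{j+i}\leq\lambda^{3i}\ell$
by~\eqref{e:mN}, and $\nu_{j+i}|I|\leq8\lambda^i$. Let
$q_i=\tau\ell^{-2}\int_IY_{j+i}^2$. Since $m_l|Y_l|\leq\sqrt{m_lF_l}$ and
$\sqrt{G\ell}=\ell^2/\tau$, inequality~\eqref{e:Q} implies
\[
  q_i\leq C\lambda^{3i}+2q_{i+2}^{1/4},\qquad i\geq0 .
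\]
The number $\bar q=\sup_i\lambda^{-3i}q_i$ is finite, because $X$ is smooth on
$[0,T]$ and $1/m_l$ grows at most exponentially. It satisfies
$\bar q\leq C+2\lambda^{3/2}\bar q^{1/4}$, so $q_0\leq\bar q\leq C$.
\end{proof}

Let $\kappa=\min\{1/4,\beta/100\}$. We call $\xi$ \emph{good} if
$|\Delta_n\cap[\xi/2,\xi]|\geq\kappa\xi$ for some $n$.

\begin{lem}\label{l:hole}
There are $K\geq1$ and $\eta\in(0,1/4]$, depending only on $\beta$, with the
following property. Let $\xi\in[k_N^{-1/2},k_N^{-2/5}]$ be good, let
$0<G\leq\|x\|_H^2$ satisfy $\omega\leq\eta G$, and suppose that
$\tau:=(K\xi)^{3/2}G^{-1/2}\leq1$. If $\Gamma(\xi,\tau)\leq G$, then
$\Gamma(\xi/2,\tau/2)\leq(1-\eta)G$.
\end{lem}
\begin{proof}
All constants in this proof depend only on $\beta$. Let $n$ be the index that makes
$\xi$ good. Then $M_{n+1}\leq\xi$, $m_n\geq\kappa\xi$ and $G_{n+1}(\tau)\leq G$, so
Lemma~\ref{l:window} applies with $\ell=K\xi$.

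We first find a time at which the tail is nearly empty. For $j\geq N$ we have
$\nu_j\tau\geq k_N^{49/50-3/4}/\|x\|_H>8$. Use Lemma~\ref{l:window} for the shells
with $\nu_j\tau\leq8$, and the dissipation in $G_{n+1}(\tau)$ for the others:
\[
  \int_{I_\tau}F_{n+1}\leq CM_{n+1}\frac{\ell^2}\tau+\frac{G\tau}{16}
  \leq\Bigl(\frac CK+\frac1{16}\Bigr)G\tau\leq\frac{G\tau}8,
\]
where the last inequality fixes $K$. Hence there is $\sigma\in[\tau/2,\tau]$ such
that $t_0=(T-\sigma)_+$ satisfies $F_{n+1}(t_0)\leq G/4$. (If $T<\tau$, take
$\sigma=\tau$ and use $F_{n+1}(0)\leq\omega$.)

Next we bound $\Phi=2\int_{t_0}^T\Pi_n$ by what is left in shell $n$. For
$s\in I_\sigma$ let
\[
  \chi(s)=2\int_s^Ta_n|X_{n+1}(t)|e^{-2\nu_n(t-s)}dt,\qquad \psi=1-e^{-\chi}.
\]
We have $a_nX_{n+1}=Y_{n+1}/m_n$. By Lemma~\ref{l:window}, $\int_I|Y_{n+1}|\leq C\ell$
on every interval $I\subset I_\tau$ of length at most $1/\nu_{n+1}$. Splitting
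$[s,T]$ into such intervals and using $\nu_n\geq\nu_{n+1}/\lambda$, we get
$\chi\leq\bar\chi:=C\xi/m_n$. Since $\chi e^{-\chi}\leq\psi$,
\[
  \psi'=e^{-\chi}(2\nu_n\chi-2a_n|X_{n+1}|)\leq2\nu_n\psi-2(1-\psi)a_nX_{n+1},
\]
and therefore $(\psi X_n^2)'\leq2\psi\Pi_{n-1}-2\Pi_n$. Integrate this, recalling
that $\psi(T)=0$ and $2\Pi_{n-1}+\omega\geq0$:
\[
  \Phi\leq(1-e^{-\bar\chi})\Bigl(X_n(t_0)^2+2\int_{t_0}^T\Pi_{n-1}+\omega\Bigr)
  =(1-e^{-\bar\chi})\bigl(\mu_n(\sigma)+\Phi+\omega\bigr).
\]
As $\xi/m_n\leq1/\kappa$, this gives $\Phi\leq C(\xi/m_n)(\mu_n(\sigma)+\omega)$.

Finally let $\Gamma'=\Gamma(\xi/2,\sigma)$. The choice of $n$ implies
\[
  \Gamma'\leq G_{n+1}(\sigma)+\frac\xi{m_n}\mu_n(\sigma),\qquad
  \kappa\frac\xi{m_n}\mu_n(\sigma)\leq\Gamma(\xi,\sigma)-\Gamma'\leq G-\Gamma' .
\]
By~\eqref{e:Gn}, $G_{n+1}(\sigma)\leq G/4+\Phi$. Hence
$\Gamma'\leq G/4+C_1(G-\Gamma')+C_1\omega$ for a constant $C_1$. With
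$\eta=1/(4C_1+4)$ we conclude that
$\Gamma(\xi/2,\tau/2)\leq\Gamma'\leq(1-\eta)G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:power}]
In the setting above let $\xi_i=2^{-i}k_N^{-2/5}$ for
$0\leq i\leq i_*:=\lfloor\beta N/10\rfloor$, so that $\xi_i\geq k_N^{-1/2}$. If
$\xi_i$ is not good, then $(\xi_i/2,\xi_i)$ contains at least
$1/(2\kappa)-1\geq1/(4\kappa)$ of the points $M_n$. This can happen for at most
$4\kappa N\leq\beta N/25$ values of $i$. So at least $\beta N/20$ of
$\xi_0,\dots,\xi_{i_*-1}$ are good.

Let $G^{(0)}=\|x\|_H^2$. Let $G^{(i+1)}=(1-\eta)G^{(i)}$ if $\xi_i$ is good, and
$G^{(i+1)}=G^{(i)}$ otherwise. Set $\tau_i=(K\xi_i)^{3/2}(G^{(i)})^{-1/2}$. Then
$\tau_{i+1}\leq\tau_i/2$. For $N$ large we also have $\tau_0\leq1$ and
$\eta G^{(i)}\geq\eta k_N^{-1/10}\|x\|_H^2\geq\omega$. Lemma~\ref{l:hole} and the
monotonicity of $\Gamma$ give by induction $\Gamma(\xi_i,\tau_i)\leq G^{(i)}$.
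Since $X_N(T)^2\leq\Gamma$ and $T<T^*$ is arbitrary,
\[
  S_N^2\leq(1-\eta)^{\beta N/20}\|x\|_H^2=k_N^{-4\gamma'}\|x\|_H^2,
  \qquad \gamma':=-\tfrac1{80}\log_2(1-\eta).
\]
Let $\gamma(\beta)=\min\{\gamma',1/50\}$. Along the indices with
$g_N\leq k_N^{\gamma(\beta)}$ we get $g_NS_N\to0$. This contradicts
Lemma~\ref{l:crit}.
\end{proof}

\subsection{Amplification of the flux for small shell ratios}\label{s:blow}

To prove Theorem~\ref{t:blow} we prescribe the masses and then define
$\phi_n=1/(k_nm_n\sqrt{m_{n+1}})$. The masses come in blocks. Each block receives
a flux which is switched on abruptly, and delivers a larger flux which is switched
on more abruptly still. We first study an ideal block, and then approximate it
by~\eqref{e:Y}.

\subsubsection{The ideal block}

Given $L,\eta>0$, let $\mathcal S$ be the set of non--decreasing functions
$W:(-\infty,L]\to[0,\infty)$ such that
\[
  W(t)\leq\eta(1+|t|)^{-3}\quad(t\leq0),\qquad |W(t)-t|\leq\eta\quad(0\leq t\leq L).
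\]
One should think of $W$ as the time integral of the incoming flux. A
\emph{response} is a pair of non--negative, locally Lipschitz functions $(y,U)$ on
$(-\infty,L]$ such that, for some $W\in\mathcal S$,
\begin{equation}\label{e:resp}
  y'=2(W-U-y^2),\qquad U'=y^3,\qquad U+\tfrac12y^2\leq W .
\end{equation}
To a response we associate the Hopf--Lax function
\[
  u(\xi,t)=\sup_{s<t}\Bigl\{U(s)-\frac{\xi^3}{54(t-s)^2}\Bigr\}\geq0,
  \qquad \xi\geq0,\quad t\leq L .
\]

\begin{lem}\label{l:ampl}
There are $\xi_*>0$, $L\geq3$, $\eta\in(0,1/4]$, $\delta_0\in(0,1/L]$ and $\rho>1$ with
the following property. For every response there are $t_1\in[0,L-2]$ and
$A\in[\rho,2]$ such that
\[
  u(\xi_*,t)=0\quad(t\leq t_1),\qquad
  |u(\xi_*,t_1+h)-A^3h|\leq\frac{\eta h}{2L}\quad(0\leq h\leq\delta_0L).
\]
\end{lem}
\begin{proof}
Let $(y_*,U_*)$ solve the two equations in~\eqref{e:resp} for $t\geq0$, with $W(t)=t$
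and zero initial data. Then
\[
  y_*''+4y_*y_*'+2(y_*^3-1)=0,\qquad y_*(0)=y_*'(0)=0 .
\]
The quantity $\frac12(y_*')^2+\frac12y_*^4-2y_*$ has derivative $-4y_*(y_*')^2$. Since
$y_*''(0)=2$, it is negative for small $t>0$. As long as it is negative we have
$y_*>0$, so it keeps decreasing. By LaSalle's principle $(y_*,y_*')\to(1,0)$. This
equilibrium is a focus, with eigenvalues $-2\pm i\sqrt2$. Hence the convergence is
exponential, $U_*(s)\sim s$, and $1<y_*(s_*)<2$ for arbitrarily large $s_*$.

The function $f=U_*^{-1/2}$ satisfies
$f''=\frac34U_*^{-5/2}y_*^2(y_*^4-2U_*y_*')>0$ on some half line $[s_0,\infty)$.
Take $s_*>s_0$ as above, and let $B=-1/f'(s_*)$ and $\Theta_*(s)=s+Bf(s)$. Then
$s_*$ is the only minimum point of $\Theta_*$ on $[s_0,\infty)$, and it is
non--degenerate. As $s_*\to\infty$ we have $\Theta_*(s_*)\sim3s_*$ and
$B\sim2s_*^{3/2}$, while $\Theta_*\geq Bf(s_0)$ on $(0,s_0]$. So we can fix $s_*$
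in such a way that it is the only minimum point on $(0,\infty)$. Set
\[
  \xi_*=(54B^2)^{1/3},\qquad L=\Theta_*(s_*)+3,\qquad \rho=\tfrac12(1+y_*(s_*)).
\]

For a response let $\Theta(s)=s+BU(s)^{-1/2}$, with value $\infty$ where $U=0$. As
$\eta\to0$, Gronwall's lemma shows that $(y,U)\to(y_*,U_*)$ on $[0,L]$, uniformly in
time and over all responses. Then $U''=6y^2(W-U-y^2)$ converges to $U_*''$ in
$L^\infty(0,L)$ as well. For $s\leq0$ and $\eta$ small,
$\Theta(s)\geq s+B\eta^{-1/2}(1+|s|)^{3/2}>L$. Therefore we can fix $\eta$ so that,
for every response:
\begin{enumerate}[(i)]
\item $\Theta$ has a unique minimum point $s_1$, which is close to $s_*$, and
$t_1:=\Theta(s_1)\in[0,L-2]$, $A:=y(s_1)\in[\rho,2]$;
\item for small $h$, $\Theta(s)\leq t_1+h$ implies $|s-s_1|\leq C\sqrt h$, with
constants independent of the response.
\end{enumerate}
For $s<t$, the quantity $U(s)-B^2(t-s)^{-2}$ is positive exactly when $\Theta(s)<t$.
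Hence $u(\xi_*,t)=0$ for $t\leq t_1$. If $t=t_1+h$ and $\Theta(s)<t$, by (ii) and the
mean value theorem this quantity equals
\[
  \frac{B^2}{(\Theta(s)-s)^2}-\frac{B^2}{(t-s)^2}
  =(t-\Theta(s))\Bigl(\frac{2B^2}{(t_1-s_1)^3}+O(\sqrt h)\Bigr).
\]
From $\Theta'(s_1)=0$ we get $2B^2(t_1-s_1)^{-3}=2U(s_1)^{3/2}/B=A^3$. So
$u(\xi_*,t_1+h)=A^3h+O(h^{3/2})$ uniformly, and it remains to take $\delta_0$ small.
\end{proof}

These constants are fixed from now on. The next lemma is an instance of the
convergence of monotone schemes for Hamilton--Jacobi equations. We give a direct
proof.

\begin{lem}\label{l:upwind}
Let $(y,U)$ be a response, $N\geq1$, $m=\xi_*/N$ and $U_0=U$. Suppose that locally
Lipschitz functions $U_1,\dots,U_N$ on $(-\infty,L]$ satisfy
\begin{equation}\label{e:upwind}
  0\leq U_i\leq U_{i-1},\qquad U_i'=\bigl(2(U_{i-1}-U_i)/m\bigr)^{3/2}.
\end{equation}
Then $|U_N-u(\xi_*,\cdot)|\leq CN^{-1/4}$ on $(-\infty,L]$, with $C$ independent of
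$N$ and of the response.
\end{lem}
\begin{proof}
By~\eqref{e:resp}, $U$ is bounded and Lipschitz with uniform constants. We use the
formula $(2p)_+^{3/2}=\sup_{z>0}(3zp-z^3/2)$. Let $\zeta_i$ be the sum of $i$
independent exponential random variables of mean $m$, so that
$\E|\zeta_N-\xi_*|\leq\xi_*N^{-1/2}$.

For each $z>0$ we have $U_i'\geq\frac{3z}m(U_{i-1}-U_i)-\frac{z^3}2$. Integrating
from $-\infty$ gives $U_i(t)\geq\E U_{i-1}(t-\frac{\zeta_1}{3z})-\frac{mz^2}6$, and
by iteration $U_N(t)\geq\E U(t-\frac{\zeta_N}{3z})-\frac{\xi_*z^2}6$. With
$3z=\xi_*/(t-s)$,
\[
  U_N(t)\geq U(s)-\frac{\xi_*^3}{54(t-s)^2}-C(t-s)N^{-1/2}.
\]
We use this for $s\geq-N^{1/4}$. For smaller $s$ we have $U(s)\leq N^{-3/4}$ and
$U_N\geq0$. Thus $U_N\geq u(\xi_*,\cdot)-CN^{-1/4}$.

For the upper bound, note that $u$ is Lipschitz in $t$ and non--increasing in
$\xi$, and that $u(0,\cdot)=U$. The function $(\xi,h)\mapsto\xi^3/h^2$ is convex and
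homogeneous of degree one, hence subadditive, so
\[
  u(\xi+3zh,t)\geq u(\xi,t-h)-z^3h/2,\qquad z,h>0 .
\]
It follows that $u$ is uniformly Lipschitz in both variables, and that
$\partial_tu\geq-3z\partial_\xi u-z^3/2$ almost everywhere. Let
$v_i(t)=\E u(\zeta_i,t)$ and $v_0=U$. An integration by parts gives
$\E\,\partial_\xi u(\zeta_i,t)=(v_i-v_{i-1})/m$, and therefore
$v_i'\geq(2(v_{i-1}-v_i)/m)_+^{3/2}$. If $U_{i-1}\leq v_{i-1}$, then $(U_i-v_i)_+$ is
non--increasing and tends to $0$ at $-\infty$, so $U_i\leq v_i$. By induction
$U_N\leq v_N\leq u(\xi_*,\cdot)+CN^{-1/2}$.
\end{proof}

\subsubsection{Approximation by the dyadic model}

If $Y$ solves~\eqref{e:Y}, then for $A,\delta>0$ and real $t_1$
\begin{equation}\label{e:scale}
  A^{-1}Y(t_1+\delta t/A)\quad\text{solves~\eqref{e:Y} with masses }m_n/\delta
  \text{ and viscosities }\nu_n\delta/A .
\end{equation}
By a \emph{chain} we mean a rescaling of this kind of a global smooth solution with
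datum $(x_1,0,0,\dots)$, $x_1>0$, extended by zero before its initial time. All its
components are non--negative. The functions $W_n(t)=\int_{-\infty}^t\Pi_n$ are
non--negative and non--decreasing, and for every shell but the first
\begin{equation}\label{e:W}
  W_{n-1}-W_n=\tfrac12m_nY_n^2+\nu_n\int_{-\infty}^tm_nY_n^2 .
\end{equation}
Under~\eqref{e:scale}, $W_n$ becomes $W_n(t_1+\delta t/A)/(\delta A^2)$.

A \emph{wire} is a string of $J$ consecutive shells of mass $4^{-J}$. A long wire
stores almost no energy, and draws a flux close to $Y^3$ from the shell $Y$ that
precedes it. The proof uses the weights of~\cite{BFM10}.

\begin{lem}\label{l:wire}
Label consecutive shells of a chain by $0,\dots,J+2$, and suppose that $1,\dots,J$
form a wire. Let $I$ be an interval on which~\eqref{e:Y} holds for all these
shells. Assume that $m_0,m_{J+1}\in[1/K,K]$, $m_{J+2}\geq4^{-J}$, $|I|\leq K$, and that
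\[
  \nu_j\leq1,\qquad \sup_Im_jY_j^2\leq K,\qquad \int_I\Pi_j\leq K
  \qquad(0\leq j\leq J+2).
\]
Let $\mathcal E=\sum_{j=1}^Jm_jY_j^2$. Then for $t_0\in I$, with $C$ depending only
on $K$,
\[
  \int_I\mathcal E\leq C2^{-J},\qquad
  \int_{I\cap[t_0,\infty)}Y_0(Y_1-Y_0)^2\leq C\bigl(\mathcal E(t_0)+2^{-J/2}\bigr).
\]
\end{lem}
\begin{proof}
For $1\leq j\leq J$ we have $\int_IY_{j+2}^2\leq C4^J$, so~\eqref{e:Q} gives
$\int_IY_j^2\leq C2^{J/2}$. The first estimate follows. The functions $Y_0$ and
$Y_{J+1}$ are bounded, and $Y_0'\geq-C(1+Y_1)$, hence $\int_I|Y_0'|\leq C2^{J/4}$.

Let $v_j=Y_j-Y_0$ and $s_j=Y_j+Y_0$. Then
$Y_{j-1}^2-Y_jY_{j+1}=s_{j-1}v_{j-1}-\frac12s_jv_{j+1}-\frac12s_{j+1}v_j$. The mixed
terms telescope and $v_0=0$, so
\[
  \frac d{dt}\sum_{j=1}^J2^{-j}m_jv_j^2+\sum_{j=1}^J2^{-j}s_{j+1}v_j^2
  =-2^{-J}s_Jv_Jv_{J+1}-\sum_{j=1}^J2^{1-j}m_jv_j(Y_0'+\nu_jY_j).
\]
Since $m_js_j\leq C2^{-J}$ and $-v_j\leq Y_0$, the right--hand side is at most
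$C2^{-J}(1+Y_J^2+|Y_0'|)$. The integral of this bound is at most $C2^{-J/2}$.
Integrate from $t_0$, and keep only the term $j=1$ of the second sum.
\end{proof}

A \emph{block} consists of two shells of mass $1$ and a wire, followed by $N$
copies of a unit made of one shell of mass $\xi_*/N$ and a wire. It has
$P=N+2+(N+1)J$ shells. We write $W_{\rm in}$ for the integrated flux into its first
shell, and $W_{\rm out}$ for the integrated flux out of its last one.

\begin{lem}\label{l:block}
There are $N$ and $J_0$ with the following property. Let $J\geq J_0$ and
$\delta\in[\delta_0/2,\delta_0]$. Suppose that a chain contains, somewhere after its
first shell, a block followed by two shells of mass $\delta$, and that
$\nu_n\leq1/J$ on these $P+2$ shells. If $W_{\rm in}\in\mathcal S$, then there are
$t_1\in[0,L-2]$ and $A\in[\rho,2]$ such that
\[
  t\mapsto W_{\rm out}(t_1+\delta t/A)/(\delta A^2)\quad\text{belongs to }\mathcal S .
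\]
\end{lem}
\begin{proof}
Label the shells of the block by $1,2,\dots$ We have $Y_1^2\leq2W_{\rm in}$
by~\eqref{e:W}, and $Y_2'\leq Y_1^2$. So for $t\leq0$
\[
  W_{\rm out}(t)\leq W_1(t)\leq\frac12\Bigl(\int_{-\infty}^tY_1^2\Bigr)^2
  \leq(1+|t|)^{-4}.
\]
For $t\leq t_1$ the conclusion requires
$W_{\rm out}(t)\leq\eta\delta A^2(1+A(t_1-t)/\delta)^{-3}$. The right--hand side is at
least $c_0(1+|t|)^{-3}$, where $c_0>0$ depends only on $\eta,\delta_0,L$. So the
requirement holds for $t\leq-1/c_0$. By Lemma~\ref{l:ampl} there is thus
$\varepsilon>0$, independent of $N$ and $J$, such that the conclusion holds whenever
\begin{equation}\label{e:close}
  |W_{\rm out}-u(\xi_*,\cdot)|\leq\varepsilon\quad\text{on }[-1/c_0,L-1]
\end{equation}
for the function $u$ of some response. Fix $N$ so that the error in
Lemma~\ref{l:upwind} is at most $\varepsilon/2$. It suffices to show that every
sequence of chains as in the statement, with $J\to\infty$, has a subsequence along
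which~\eqref{e:close} holds.

By~\eqref{e:W}, all $W_n$ and $\frac12m_nY_n^2$ from the block onward are at most
$L+1$ on $(-\infty,L]$. The viscous terms in~\eqref{e:W}, summed over the block, are
at most $\frac2J\int_{-\infty}^LW_{\rm in}\leq C/J$. Number the wires $0,\dots,N$.
Let $y_i$ be the component which precedes wire $i$, and $\tilde y_i$ the first
component of that wire. For any $R>0$ apply Lemma~\ref{l:wire} on $[-R-1,L]$,
choosing $t_0\in[-R-1,-R]$ with $\mathcal E(t_0)\leq C2^{-J}$. Since $y_i$ is
bounded, we find that
\begin{equation}\label{e:closure}
  y_i\tilde y_i-y_i^2\to0,\qquad y_i^2\tilde y_i-y_i^3\to0\qquad\text{in }L^1(-R,L),
\end{equation}
and that the energy of each wire tends to $0$ in $L^1(-R,L)$.

By Helly's theorem we may assume that $W_{\rm in}$ converges pointwise to some
$W\in\mathcal S$, and that the integrated fluxes at both ends of each wire converge
pointwise. Let $U_i$ be the limit at the entrance of wire $i$. It is Lipschitz,
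by~\eqref{e:closure}. By~\eqref{e:W} the limit at the exit equals $U_i$ almost
everywhere. As the functions are monotone and $U_i$ is continuous, at both ends the
convergence to $U_i$ is locally uniform on $(-\infty,L)$.

For $i\geq1$, formula~\eqref{e:W} gives $\frac12(\xi_*/N)y_i^2\to U_{i-1}-U_i$.
With~\eqref{e:closure} this proves~\eqref{e:upwind}. For $y_0=Y_2$ we have
$Y_2'=Y_1^2-Y_2^2+o(1)$ in $L^1(-R,L)$, with $Y_1,Y_2$ bounded. So along a further
subsequence $Y_2$ converges locally uniformly to a Lipschitz function $y$, and then
$Y_1^2\to2(W-U_0)-y^2$ by~\eqref{e:W}. Hence $(y,U_0)$ satisfies~\eqref{e:resp}.
Since $W_{\rm out}\to U_N$, Lemma~\ref{l:upwind} gives~\eqref{e:close}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:blow}]
The masses are the following: one shell of mass $m_1=3L^2/\eta$, a wire, and then
blocks number $0,1,2,\dots$, where the masses of block $i$ are multiplied by
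$\delta^i$. Here $N$ is given by Lemma~\ref{l:block}, and $J,\delta$ are to be chosen.

Consider a chain with these masses which starts at time $0$ with $Y_1(0)=1$, and
has $\nu_n\leq1/J$ up to the end of block $0$. Apply Lemma~\ref{l:wire} to the first
wire, with $I=[0,L+1]$ and $t_0=0$. As in the previous proof, when $J\to\infty$ we
have $Y_1\to(1+t/m_1)^{-1}$, and the input of block $0$ converges uniformly on
$[0,L]$ to $\int_0^t(1+s/m_1)^{-3}ds$. This limit differs from $t$ by at most
$3L^2/(2m_1)=\eta/2$. After enlarging $J_0$, the input of block $0$ therefore
belongs to $\mathcal S$ for every such chain with $J\geq J_0$.

Given $\beta$, let $J$ be the least integer for which $\delta:=\lambda^{-2P/3}$ is at
most $\delta_0$. If $\beta<\beta_0$, with $\beta_0$ small enough, then $J\geq J_0$ and
$\delta\geq\lambda^{-2(N+1)/3}\delta_0\geq\delta_0/2$. Eventually
$m_{n+P}=\lambda^{-2P/3}m_n$, so $\phi_n=1/(k_nm_n\sqrt{m_{n+1}})$ is eventually
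periodic. Choose $\gamma_0\in(0,1/3)$, independent of $\beta$, with
$(2/\delta_0)^{(1-3\gamma_0)/2}\leq\rho$.

Let $g_n\geq k_n^{\gamma_0}$, and take the datum with $Y_1(0)=A_0$ and all other
components zero. Suppose that $T^*=\infty$. Rescale by~\eqref{e:scale} with
amplitude $A_0$, leaving the masses and the initial time unchanged, and call the
result chain $0$. We claim that if $A_0$ is large, Lemma~\ref{l:block} can be
applied to block $i$ in chain $i$ for every $i\geq0$. Here chain $i+1$ is obtained
from chain $i$ by~\eqref{e:scale}, with the above $\delta$ and with the $t_1$ and
$A$ provided by the lemma.

Indeed, in chain $i$ block $i$ has the masses required by the lemma. The viscosities
of chain $i$, up to the second shell after that block, are at most
\[
  C\lambda^{(1-\gamma_0)Pi}\,\frac{\delta^i}{A_0\rho^i}
  =\frac C{A_0}\Bigl(\frac{\delta^{-(1-3\gamma_0)/2}}\rho\Bigr)^i\leq\frac C{A_0},
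\]
with $C$ independent of $i$ and $A_0$. This is at most $1/J$ if $A_0$ is large.
The input of block $i$ belongs to $\mathcal S$, by the second paragraph if $i=0$ and
by the previous application of the lemma otherwise. This proves the claim.

Since its input is in $\mathcal S$, the flux into block $i$ in chain $i$ is at least
$1/2$ at some time $t\leq L$. Each map $t\mapsto t_1+\delta t/A$ sends $(-\infty,L]$
into itself. In the original variables, therefore,
\[
  \sup_{n\geq1}\ \sup_{0\leq t\leq L/A_0}\Pi_n(t)\geq\tfrac12(A_0\rho^i)^3
  \qquad\text{for every }i .
\]
This is impossible for a solution that is smooth on $[0,L/A_0]$. Hence
$T^*<\infty$.
\end{proof}

\subsection{Additional remarks}

\subsubsection{The range of shell ratios}

The minimum of $(2u^3+3u^2)/(6u-1)$ over $u>1/6$ is $(1+\sqrt5)/8$. So
Lemma~\ref{l:psi} holds for every $w$ with $2/5\leq w<(1+\sqrt5)/8$. The proof of
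Theorem~\ref{t:sharp} only needs $w^{-3}<2^{4\beta}$, and therefore covers
$\beta\geq0.98$.

Theorem~\ref{t:blow} shows that some lower bound on $\beta$ is necessary, but we do
not know the best one. The coefficients of that theorem are far from constant.
Whether the criterion~\eqref{e:series} holds for every $\beta>0$ in the special
case $\phi\equiv1$ is not decided here.

\subsubsection{Coefficients depending on time}

The theorem of~\cite{BMR14} extends to coefficients that depend on time and on the
solution, and in this way it covers the vector--valued model of~\cite{Tao16}. Our
regularity proofs need $\phi$ to be constant in time, both to differentiate the
equation and to define the masses. They make no claim about that extension, or
about the Navier--Stokes equations.

\end{document}
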